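\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of unanimity for majority dynamics\\ on sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{majority dynamics}, each vertex of a graph holds an opinion $\pm1$ and replaces it every day by the opinion that prevails among its neighbors. Chakraborti, Kim, Lee and Tran proved that uniformly random initial opinions on $G(n,p)$ become unanimous within six days, with probability close to one, if $\lambda' n^{-3/5}\log n\le p\le\lambda n^{-1/2}$. We give a short proof of their theorem, in which the first two days are both handled by one elementary lemma on the expected sign of a random sum. The proof works without change down to $p=\lambda' n^{-2/3}$.
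\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a graph on $[n]=\{1,\dots,n\}$ in which each vertex $v$ has an \emph{initial opinion} $s_0(v)\in\{\pm1\}$. In \emph{majority dynamics}, the opinions on the following days are given by
\begin{equation}\label{eq:rule}
 s_{t+1}(v)=\sgn\Big(\tfrac12 s_t(v)+\sum_{w\sim v}s_t(w)\Big).
\end{equation}
Thus a vertex follows the majority of its neighbors, and the term $\frac12 s_t(v)$ makes it keep its opinion in a tie. We call $S_t:=\sum_v s_t(v)$ the \emph{bias} on Day $t$. The survey~\cite{MT17} describes the background of this model and its relatives.

A basic question is whether the small bias that random opinions have by chance grows until it takes over the graph. For the Erd\H{o}s--R\'enyi random graph, Benjamini, Chan, O'Donnell, Tamuz and Tan predicted that a growing average degree is enough for near-agreement.

\begin{conjecture}[{\cite[Conjecture 1.5]{BCOTT16}}]\label{conj}
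Fix $\varepsilon>0$ and suppose that $np\to\infty$. Start majority dynamics on $G(n,p)$ from uniformly random opinions. If $n$ is large, then with probability at least $1-\varepsilon$ we have $|S_t|\ge(1-2\varepsilon)n$ for all large $t$.
\end{conjecture}

Fountoulakis, Kang and Makai~\cite{FKM20} proved this when $p$ is at least a large multiple of $n^{-1/2}$; see also~\cite{BD22,TV23}. There the bias on Day~1 is already large enough for the expansion of the graph to finish the process. In sparser graphs one must understand Day~2, which is harder because $s_1$ depends on the edges. Chakraborti, Kim, Lee and Tran~\cite[Theorem~1.2]{CKLT} were the first to reach such graphs. They showed that the initial majority is unanimous on Day~6 with probability at least $1-\varepsilon$ if $\lambda' n^{-3/5}\log n\le p\le\lambda n^{-1/2}$. Their proof compares the process with a second one started from balanced opinions. It conditions on a list of typical properties of two neighborhoods and then tracks the errors of a normal approximation.

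Three later proofs cover wider ranges. Kim and Tran~\cite{KT25} refined the computations of~\cite{CKLT} to reach $p\gg n^{-2/3}\log^{2/3}n$. Jaffe~\cite{J25} reached $p\ge\lambda' n^{-2/3}$ by estimating the mean and variance of $S_2$, with the help of high moment bounds for Day~1 obtained by $p$-biased Fourier analysis. Both papers also treat initial biases smaller than $\sqrt n$. Most recently, Goel and Sah~\cite{GS26} proved Conjecture~\ref{conj} for $np\ge n^{\delta}$ with any fixed $\delta>0$, using the asymptotic enumeration of graphs with given degrees.

Our purpose is to give a short and elementary proof of the Chakraborti--Kim--Lee--Tran theorem. We prove it in the following form, which contains the original since $n^{-2/3}\le n^{-3/5}\log n$ for $n\geq 3$. The wider range, first reached by Jaffe, takes no extra work.

\begin{theorem}\label{thm:main}
For all $\varepsilon\in(0,1]$ and $\lambda>0$ there are $\lambda'$ and $n_0$ with the following property. Suppose that $n\ge n_0$ and $\lambda' n^{-2/3}\le p\le\lambda n^{-1/2}$. Let $G=G(n,p)$, and let $s_0\in\{\pm1\}^n$ be uniformly random and independent of $G$. Then, with probability at least $1-\varepsilon$, every vertex $v$ has $s_6(v)=\sgn S_0$.
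\end{theorem}

As in~\cite{CKLT,J25,KT25}, the main step is to show that the first two days multiply the bias by a factor of order at least $np$.

\begin{lemma}\label{lem:key}
For all $c,\lambda>0$ there are $\alpha,\lambda'>0$ with the following property. If $\lambda' n^{-2/3}\le p\le\lambda n^{-1/2}$ and $s_0$ is a fixed assignment with $c\sqrt n\le S_0\le\sqrt n/c$, then majority dynamics on $G(n,p)$ satisfies $S_2\ge\alpha pn^{3/2}$ with probability $1-O(1/\sqrt{np})$.
\end{lemma}

To study $s_2(v)$, we expose the edges at $v$ last. The rest of the graph determines what each vertex would think on Day~1 if it were joined to $v$, and $v$ takes the majority of an independent random sample of these opinions. This observation is used by Jaffe~\cite[Section~5]{J25} and is in the spirit of the cavity method~\cite{KM11}. The sampled opinions lean towards $s_0(v)$, and as in~\cite{CKLT} we cancel this effect between vertices with opposite initial opinions.

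The simplification comes from working with the exact expected majority of a sample, viewed as a function of the bias of the population. This function has an exact symmetry, which performs the cancellation. Its slope is $p$ times the probability of a near-tie. A lower bound on the slope gives the growth of the bias on both days, and an upper bound lets us replace the random bias of the population by its mean. Consequently the first two days need no auxiliary process, no conditioning on typical events and no moment beyond the second.

Section~\ref{sec:prelim} establishes these properties, and Section~\ref{sec:two} proves Lemma~\ref{lem:key}. Section~\ref{sec:after} deduces Theorem~\ref{thm:main} by the usual expansion argument. Apart from textbook probability, the only result we quote is the standard edge distribution estimate for $G(n,p)$ that is also quoted in~\cite{CKLT}.

\section{Preliminaries}\label{sec:prelim}

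Write $d:=np$. Throughout, $n$ is large and $n^{-2/3}\le p\le\lambda n^{-1/2}$, so that $d\to\infty$ and $pd\le\lambda^2$. We write $A=O(B)$ if $|A|\le CB$, and $A=\Omega(B)$ if $A\ge B/C$, for a constant $C>0$. These constants may depend on $c$ and $\lambda$, and in this section on $L$, but never on $\lambda'$. All estimates are uniform in $p$ and $s_0$.

Given signs $x_1,\dots,x_k\in\{\pm1\}$ with $n/2\le k\le n$, consider the random sum
\[
 Z=x_1\xi_1+\dots+x_k\xi_k,
\]
where the $\xi_i$ are independent Bernoulli variables with mean $p$. We need a weak form of the classical local limit theorem, and we recall its usual proof.

\begin{lemma}\label{lem:local}
For every integer $j$ we have $\PP[Z=j]=O(1/\sqrt d)$. If $|j-\EE Z|\le L\sqrt d$ for a constant~$L$, then also $\PP[Z=j]=\Omega(1/\sqrt d)$.
\end{lemma}

\begin{proof}
The variance $\sigma^2=kp(1-p)$ of $Z$ has order $d$. Let $\psi$ be the characteristic function of $(Z-\EE Z)/\sigma$. Along any sequence of parameters with $n\to\infty$, Lindeberg's central limit theorem gives $\psi(t)\to e^{-t^2/2}$. The identity $|1-p+pe^{i\theta}|^2=1-4p(1-p)\sin^2(\theta/2)$ gives $|\psi(t)|\le e^{-2t^2/\pi^2}$ for $|t|\le\pi\sigma$. Put $z=(j-\EE Z)/\sigma$. By Fourier inversion and dominated convergence,
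\[
 \sigma\,\PP[Z=j]=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}e^{-itz}\psi(t)\,dt=\frac{e^{-z^2/2}}{\sqrt{2\pi}}+o(1)
\]
uniformly in $j$. Both statements follow.
\end{proof}

For a given $k$, the distribution of $Z$ depends on the signs only through $m=x_1+\dots+x_k$. For $a\in\{\pm\frac12,\pm\frac32,\pm\frac52\}$ and $m\in\{-k,-k+2,\dots,k\}$, we may therefore define
\[
 F_k(m,a):=\EE\,\sgn(Z+a).
\]
We extend $F_k(\cdot,a)$ to the real interval $[-k,k]$ by linear interpolation.

\begin{lemma}\label{lem:F}
Let $F=F_k$ with $n-4\le k\le n$, and let $L$ be a constant. Then
\begin{enumerate}[(i)]
 \item $F(m,a)-F(m',a')=O\big((p|m-m'|+|a-a'|)/\sqrt d\big)$ and $F(m,a)=O\big((p|m|+1)/\sqrt d\big)$;
 \item if $|m|,|m'|\le Ln/\sqrt d$ and $m+m'\ge0$, then $F(m,a)+F(m',-a)=\Omega\big(p(m+m')/\sqrt d\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reversing all the signs shows that
\begin{equation}\label{eq:odd}
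 F(-m,-a)=-F(m,a).
\end{equation}
Now take signs with sum $m$ and $x_k=-1$, and let $Z'=\sum_{i<k}x_i\xi_i$. Changing $x_k$ to $+1$ raises $\sgn(Z+a)$ by $2$ if $\xi_k=1$ and $|Z'+a|=\frac12$, and has no effect otherwise. Hence the slope of $F(\cdot,a)$ on $[m,m+2]$ is exactly
\[
 p\cdot\PP\big[|Z'+a|=\tfrac12\big].
\]
We have $\EE Z'=p(m+1)$. So by Lemma~\ref{lem:local}, the slope is $O(p/\sqrt d)$ everywhere, and it is $\Omega(p/\sqrt d)$ on $[-Ln/\sqrt d,Ln/\sqrt d]$.

Changing $a$ by one affects $\sgn(Z+a)$ for a single value of $Z$, so it changes $F$ by $O(1/\sqrt d)$. With the upper bound on the slope, this gives the first estimate in (i). The second is the case $(m',a')=(-m,-a)$, by~\eqref{eq:odd}. Finally, \eqref{eq:odd} shows that the sum in (ii) equals $F(m,a)-F(-m',a)$, so (ii) follows from the lower bound on the slope.
\end{proof}

\section{The first two days}\label{sec:two}

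In this section $s_0$ is fixed, with $c\sqrt n\le S_0\le\sqrt n/c$, and $\xi_{vw}$ is the indicator that $vw$ is an edge of $G=G(n,p)$. Since we only want a lower bound on $S_2$, we count every tie on Day~2 as $-1$ and set
\[
 X_v:=\sgn\Big(-\tfrac12+\sum_{w\sim v}s_1(w)\Big)\le s_2(v).
\]
We shall apply Chebyshev's inequality to $\sum_vX_v$. Its mean and its variance will both be estimated by looking at one pair of vertices at a time.

Fix distinct vertices $u$ and $v$, and let $W=[n]\setminus\{u,v\}$. By~\eqref{eq:rule}, each $w\in W$ satisfies
\begin{equation}\label{eq:s1}
 s_1(w)=\sgn\big(h(w)+\xi_{uw}s_0(u)+\xi_{vw}s_0(v)\big),\quad\text{where}\quad
 h(w):=\tfrac12s_0(w)+\sum_{z\in W\setminus\{w\}}\xi_{wz}s_0(z).
\end{equation}
For $\tau\in\{\pm1\}$, define
\[
 y_\tau(w):=\sgn\big(h(w)+\tau\big),\qquad M_\tau:=\sum_{w\in W}y_\tau(w),\qquad \mu_\tau:=\EE M_\tau.
\]
In words, $y_\tau(w)$ is the opinion that $w$ would hold on Day~1 if it had exactly one neighbor outside~$W$, with initial opinion $\tau$. These variables depend only on the induced graph $G[W]$. Our first claim parallels the known estimates for the mean and variance of $S_1$~\cite{BD22,TV23}.

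\begin{claim}[Day 1]\label{claim:day1}
We have $\mu_{+1}+\mu_{-1}=\Omega(\sqrt{nd})$. Moreover, $\mu_\tau=O(n/\sqrt d)$ and $\Var M_\tau=O(n)$ for each $\tau\in\{\pm1\}$.
\end{claim}

\begin{proof}
Suppose that $W$ has $n_+$ vertices with initial opinion $+1$ and $n_-$ with initial opinion $-1$. Then $D:=n_+-n_-$ is within $2$ of $S_0$, so it is positive and has order $\sqrt n$. With $F=F_{n-3}$,
\[
 \mu_\tau=n_+F\big(D-1,\tau+\tfrac12\big)+n_-F\big(D+1,\tau-\tfrac12\big).
\]
As $pD=O(1)$, Lemma~\ref{lem:F}(i) gives $\mu_\tau=O(n/\sqrt d)$. Next, use $n_+=n_-+D$ and $|F|\le1$, and then apply Lemma~\ref{lem:F}(ii), noting that $D+1\le n/\sqrt d$. This gives
\begin{align*}
 \mu_{+1}+\mu_{-1}&\ge n_-\sum_{\tau=\pm1}\Big(F\big(D-1,\tau+\tfrac12\big)+F\big(D+1,-\tau-\tfrac12\big)\Big)-2D\\
 &=\Omega\big(npD/\sqrt d\big)-2D=\Omega(\sqrt{nd}).
\end{align*}

For the variance, take distinct $w,w'\in W$. Given $\xi_{ww'}$, the variables $y_\tau(w)$ and $y_\tau(w')$ depend on disjoint sets of edges, so they are independent. Their covariance is therefore that of their conditional means. Switching $\xi_{ww'}$ from $0$ to $1$ changes each conditional mean by $O(1/\sqrt d)$, by Lemma~\ref{lem:F}(i) with $k=n-4$, $m=m'$ and $|a-a'|=1$. So the covariance is $p(1-p)\cdot O(1/d)=O(1/n)$, and $\Var M_\tau=O(n)$.
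\end{proof}

We now expose the edges at $u$ and $v$.

\begin{claim}[Day 2]\label{claim:day2}
We have $\Cov(X_u,X_v)=O(p\sqrt d)$. If $s_0(u)\ne s_0(v)$, then also
\[
 \EE X_u+\EE X_v\ge\Omega(p\sqrt n)-O(1/\sqrt d).
\]
\end{claim}

\begin{proof}
Let $\mathcal B$ be the event that $u$ and $v$ are adjacent or have a common neighbor $w$ with $|h(w)|\le2$. Since $\xi_{uw}$, $\xi_{vw}$ and $h(w)$ are independent, Lemma~\ref{lem:local} gives
\[
 \PP[\mathcal B]\le p+np^2\cdot O(1/\sqrt d)=O(p\sqrt d).
\]
Outside $\mathcal B$, each neighbor $w$ of $v$ lies in $W$ and has $s_1(w)=y_{s_0(v)}(w)$. Indeed, this is~\eqref{eq:s1} if $w\not\sim u$, and both sides equal $\sgn h(w)$ if $w\sim u$. The same holds with $u$ and $v$ exchanged. So outside $\mathcal B$ we have $X_u=Y_u$ and $X_v=Y_v$, where
\[
 Y_z:=\sgn\Big(-\tfrac12+\sum_{w\in W}\xi_{zw}\,y_{s_0(z)}(w)\Big)\qquad\text{for }z\in\{u,v\}.
\]
All four variables take values in $\{\pm1\}$, so passing from $(X_u,X_v)$ to $(Y_u,Y_v)$ changes the means and the covariance by $O(p\sqrt d)$. As $p\sqrt d\le\lambda^2/\sqrt d$, it is enough to prove the claim for $Y_u$ and $Y_v$.

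Let $f(m):=F_{n-2}(m,-\frac12)$. Given $G[W]$, the variables $Y_u$ and $Y_v$ are independent, with means $f(M_{s_0(u)})$ and $f(M_{s_0(v)})$. By Lemma~\ref{lem:F}(i) and Claim~\ref{claim:day1},
\begin{equation}\label{eq:L2}
 \Var f(M_\tau)\le\EE\big[(f(M_\tau)-f(\mu_\tau))^2\big]=O(p^2/d)\cdot\Var M_\tau=O(p).
\end{equation}
The Cauchy--Schwarz inequality now gives $\Cov(Y_u,Y_v)=\Cov\big(f(M_{s_0(u)}),f(M_{s_0(v)})\big)=O(p)$, which proves the first statement.

It also follows from~\eqref{eq:L2} that $\EE f(M_\tau)=f(\mu_\tau)+O(\sqrt p)$, and $\sqrt p\le\lambda/\sqrt d$. So if $s_0(u)\ne s_0(v)$, then
\begin{align*}
 \EE Y_u+\EE Y_v&=f(\mu_{+1})+f(\mu_{-1})+O(1/\sqrt d)\\
 &=F_{n-2}\big(\mu_{+1},\tfrac12\big)+F_{n-2}\big(\mu_{-1},-\tfrac12\big)+O(1/\sqrt d),
\end{align*}
where the second step uses Lemma~\ref{lem:F}(i) to replace one $-\frac12$ by $\frac12$. By Claim~\ref{claim:day1}, we may apply Lemma~\ref{lem:F}(ii) to the two main terms. Their sum is $\Omega\big(p(\mu_{+1}+\mu_{-1})/\sqrt d\big)=\Omega(p\sqrt n)$.
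\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
The ratio of $p\sqrt n$ to $1/\sqrt d$ is $np^{3/2}\ge(\lambda')^{3/2}$. So if $\lambda'\ge1$ is large enough, Claim~\ref{claim:day2} gives $\EE X_u+\EE X_v=\Omega(p\sqrt n)$ whenever $s_0(u)\ne s_0(v)$. Split $[n]$ into $(n-S_0)/2$ such pairs and $S_0$ remaining vertices. Since $S_0=O(\sqrt n)=o(pn^{3/2})$, the sum $X:=\sum_vX_v$ satisfies
\[
 \EE X\ge\frac{n-S_0}{2}\cdot\Omega(p\sqrt n)-S_0\ge2\alpha pn^{3/2}
\]
for some constant $\alpha>0$. Claim~\ref{claim:day2} also gives $\Var X\le n+O(n^2p\sqrt d)=O(n^2p\sqrt d)$. As $S_2\ge X$, Chebyshev's inequality yields
\[
 \PP\big[S_2<\alpha pn^{3/2}\big]\le\frac{\Var X}{\alpha^2p^2n^3}=O(1/\sqrt d).\qedhere
\]
\end{proof}

\section{From Day 3 to Day 6}\label{sec:after}

The remaining days are handled by a deterministic argument of Zehmakan~\cite{Z20}, which is also used in~\cite[Section~4]{CKLT}. We include it to keep the proof self-contained. For $U,V\subseteq[n]$, not necessarily disjoint, let $e(U,V)$ count the adjacent ordered pairs in $U\times V$.

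\begin{lemma}[{see \cite[Corollary 2.3]{KS06}}]\label{lem:jumbled}
There is a constant $C$ such that, for $p$ in our range, with probability $1-o(1)$ the graph $G(n,p)$ satisfies
\begin{equation}\label{eq:jumbled}
 \big|e(U,V)-p|U||V|\big|\le C\sqrt{d|U||V|}\qquad\text{for all }U,V\subseteq[n].
\end{equation}
\end{lemma}

Let $N_t$ be the set of vertices with opinion $-1$ on Day $t$.

\begin{lemma}\label{lem:shrink}
Suppose that $G$ satisfies~\eqref{eq:jumbled} and has minimum degree at least $d/2$. Then
\begin{enumerate}[(i)]
 \item if $S_t>0$, then $|N_{t+1}|\le4C^2dn/(pS_t)^2$;
 \item if $|N_t|\le n/8$, then $|N_{t+1}|\le64C^2|N_t|/d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every vertex of $T:=N_{t+1}$ has at least half of its neighbors in $N_t$. Hence
\[
 0\ge e(T,[n]\setminus N_t)-e(T,N_t)\ge p|T|S_t-2C\sqrt{dn|T|},
\]
which rearranges to (i). For the same reason, if $|N_t|\le n/8$, then
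\[
 d|T|/4\le e(T,N_t)\le d|T|/8+C\sqrt{d|T||N_t|},
\]
which rearranges to (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the central limit theorem, there is $c=c(\varepsilon)>0$ such that, for large $n$, we have $c\sqrt n\le|S_0|\le\sqrt n/c$ with probability at least $1-\varepsilon/2$. Fix such an $s_0$. Reversing all opinions commutes with~\eqref{eq:rule}, so we may assume that $S_0>0$.

Take $\alpha$ and $\lambda'$ from Lemma~\ref{lem:key}, and note that $\lambda'$ may be increased without changing $\alpha$. By Lemmas~\ref{lem:key} and~\ref{lem:jumbled}, both $S_2\ge\alpha pn^{3/2}$ and~\eqref{eq:jumbled} hold with probability $1-o(1)$. By the Chernoff bound, the minimum degree is at least $d/2$ with probability at least $1-ne^{-\Omega(d)}=1-o(1)$. So for large $n$ these three events hold together with probability at least $1-\varepsilon/2$, and it remains to show that they force $N_6=\emptyset$.

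Lemma~\ref{lem:shrink}(i) gives $|N_3|=O\big(dn/(p^4n^3)\big)=O(n^2/d^3)$. Since $d\ge\lambda'n^{1/3}$, this is at most $n/8$ if $\lambda'$ is large. As $64C^2/d<1$, we can then apply Lemma~\ref{lem:shrink}(ii) three times, and obtain
\begin{equation}\label{eq:decay}
 |N_t|=O(n^2/d^{\,t})\qquad\text{for }3\le t\le6.
\end{equation}
In particular $|N_6|=O\big((\lambda')^{-6}\big)$, which is less than $1$ if $\lambda'$ is large. Thus every vertex has opinion $+1=\sgn S_0$ on Day~6.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\noindent\textbf{The number of days.}
In the range $\lambda'n^{-3/5}\log n\le p\le\lambda n^{-1/2}$ of~\cite{CKLT}, the estimate~\eqref{eq:decay} gives $|N_5|=O(\log^{-5}n)<1$. So in that range the proof gives unanimity already on Day~5.

\medskip
\noindent\textbf{Sparser graphs.}
Lemma~\ref{lem:shrink}(i) is informative only when the bias exceeds a large multiple of $\sqrt{n/p}$, and $pn^{3/2}$ falls below this level when $p\ll n^{-2/3}$. As Kim and Tran~\cite{KT25} point out, this is the natural limit for arguments that follow the process for two days and then rely on expansion. It would be interesting to know whether Lemma~\ref{lem:F} has an analogue for opinion histories over several days that leads to an elementary proof of the theorem of Goel and Sah~\cite{GS26}.

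\end{document}
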